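# The general cosmological solution of MOG, its Noether charges and its end states

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the flat Friedmann equations of the scalar-tensor-vector theory MOG for arbitrary initial data, with dust, radiation, a cosmological constant and the Proca field present together. The solution is an explicit series of non-negative elementary functions. It converges during the whole cosmic history and diverges beyond it. We also find all conserved quantities that are polynomial in the velocities. Without radiation they are the polynomials in the known Noether charge, and with radiation there are none. Finally, we prove that every expanding universe has one of four end states. The known solution $a\propto t^{12/23}$ lies on a hypersurface separating eternal expansion from a big rip.

## 1 Introduction

Moffat's modified gravity, MOG [1], replaces particle dark matter by additional gravitational fields. These are a variable gravitational coupling $G$, a Proca field $\phi_\alpha$ sourced by matter, and a variable Proca mass $\mu$. Their coupling makes the Friedmann equations hard to integrate.

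Roshan [2] solved the vacuum equations and used a Noether symmetry to obtain five sets of power-law solutions. All five have no radiation, no cosmological constant and zero Noether charge. Jamali and Roshan [3] added radiation and $\Lambda$ to the same model. They located its fixed points, studied their local stability and integrated sample orbits numerically. Variants with other kinetic terms or potentials were studied numerically in [4,5]. To our knowledge, neither the general solution nor a global classification of the solutions has been given.

Here we obtain both, and we determine how far the symmetry method can go. We write the equations as a pseudo-Euclidean Toda-like system, a form familiar from multidimensional cosmology [6]. The key observation is that the interaction matrix of this system has no negative entry in MOG. This makes a formal expansion converge globally, and it also controls the late-time dynamics.

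Section 2 states the field equations and Section 3 gives their point-like Lagrangian. Section 4 classifies the Noether charges (Theorem 1). Section 5 contains the general solution (Theorem 2), and Section 6 determines the end states (Theorem 3). Section 7 concludes.

## 2 Field equations of MOG

We use the action of [2,3],
$$
S=\frac1{16\pi}\int\!\sqrt{-g}\,d^4x\Big[\frac{\chi^2}{2}(R-2\Lambda)+\frac12(\nabla\chi)^2+\frac{\chi^2}{4}(\nabla\psi)^2+\omega_0\Big(\frac14B_{\mu\nu}B^{\mu\nu}+V_\phi\Big)\Big]+S_M .
$$
Here $\chi^2=2/G$, $\psi=\ln\mu$, $B=d\phi$, $\omega_0>0$, and $V_\phi=-\frac12\mu^2\phi_\alpha\phi^\alpha$ is the original MOG potential.

In a flat Friedmann universe $\rho_m=\rho_{m0}a^{-3}$ and $\rho_r=\rho_{r0}a^{-4}$. As in [3], the vector field is sourced by $J^0=\kappa\rho_m$, so its equation reads
$$
\phi_0=\frac{16\pi\kappa\rho_m}{\omega_0\mu^2}. \tag{1}
$$
We assume $a,G,\mu,\rho_{m0},\kappa>0$ and $\rho_{r0},\Lambda\ge0$. Define
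$$
\varepsilon_m=8\pi G\rho_m,\quad \varepsilon_r=8\pi G\rho_r,\quad \varepsilon_v=\frac{64\pi^2\kappa^2G\rho_m^2}{\omega_0\mu^2},\quad \varepsilon_\Lambda=\Lambda .
$$
With $H=\dot a/a$ and $\Theta=3H-\dot G/G$, the remaining equations are
$$
3H^2-3H\frac{\dot G}{G}+\frac{\dot G^2}{8G^2}+\frac{\dot\mu^2}{4\mu^2}=\varepsilon_m+\varepsilon_r+\varepsilon_v+\varepsilon_\Lambda, \tag{2}
$$
$$
\begin{aligned}
(\partial_t+\Theta)H&=\tfrac3{10}\varepsilon_m+\tfrac13\varepsilon_r+\tfrac25\varepsilon_v+\tfrac35\varepsilon_\Lambda,\\
(\partial_t+\Theta)(\dot G/G)&=-\tfrac25\varepsilon_m+\tfrac45\varepsilon_v-\tfrac45\varepsilon_\Lambda,\\
(\partial_t+\Theta)(\dot\mu/\mu)&=-4\varepsilon_v .
\end{aligned} \tag{3}
$$
These are equivalent to Eqs. (12)–(15) of [3]. The constraint printed in [2] lacks a term $-G\omega_0V_\phi/6$, but the $t^{12/23}$ solution found there satisfies (2).

## 3 Point-like Lagrangian

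Put $q=(x,y,\psi)=(\ln a,-\ln G,\ln\mu)$. Introduce a time $\sigma$ by $dt=(a^3/G)\,d\sigma$, and write a prime for $d/d\sigma$. Equations (2) and (3) become
$$
q''=\sum_jU_jn_j,\qquad K(q')=U:=\sum_jU_j, \tag{4}
$$
where
$$
K(q')=3x'^2+3x'y'+\tfrac18y'^2+\tfrac14\psi'^2,\qquad U_j=(a^3/G)^2\varepsilon_j=c_je^{u_j\cdot q}.
$$
The constants are as follows.

| $j$ | $c_j$ | $u_j$ | $n_j$ |
|---|---|---|---|
| $m$ | $8\pi\rho_{m0}$ | $(3,1,0)$ | $(3/10,\,2/5,\,0)$ |
| $r$ | $8\pi\rho_{r0}$ | $(2,1,0)$ | $(1/3,\,0,\,0)$ |
| $v$ | $64\pi^2\kappa^2\rho_{m0}^2/\omega_0$ | $(0,1,-2)$ | $(2/5,\,-4/5,\,-4)$ |
| $\Lambda$ | $\Lambda$ | $(6,2,0)$ | $(3/5,\,4/5,\,0)$ |

Components with $c_j=0$ are omitted from all sums and conditions.

The form $K$ has signature $(+,+,-)$, and its bilinear form satisfies $2K(n_j,p)=u_j\cdot p$. Hence (4) describes the zero-energy motions of $\mathcal L=K+U$. It also gives
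$$
(\ln U_j)''=\sum_kA_{jk}U_k,\qquad
A_{jk}=u_j\cdot n_k=\begin{pmatrix}13/10&1&2/5&13/5\\ 1&2/3&0&2\\ 2/5&0&36/5&4/5\\ 13/5&2&4/5&26/5\end{pmatrix}, \tag{5}
$$
in the order $m,r,v,\Lambda$. All $A_{jk}$ are non-negative, and the $x$-components $n_j^x$ are all at least $3/10$.

## 4 Noether charges of all orders

From (4),
$$
\Sigma=4x'-3y'+\psi'=\frac{a^3}{G}\Big(4H+3\frac{\dot G}{G}+\frac{\dot\mu}{\mu}\Big)\quad\text{satisfies}\quad \Sigma'=\tfrac43U_r .
$$
Up to a factor, $\Sigma$ is the charge found in [2] for this potential. One might hope to finish the integration with further charges, possibly of higher order or conserved only by virtue of the constraint. There are none.

**Theorem 1.** *Let $I(q,q')$ be polynomial in $q'$, with smooth coefficients on a connected open set of configurations. Suppose that $I$ is constant along every solution of (4). Then, on the surface $K=U$, $I$ is a polynomial in $\Sigma$ if $\rho_{r0}=0$, and a constant if $\rho_{r0}>0$.*

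By (1), this includes charges that depend on $\phi_0$. Comparing exponentials term by term follows Kozlov and Treshchev [7], and the use of complex monodromy goes back to Ziglin [8].

*Proof.* Write $p=q'$ and $D=p\cdot\partial_q+\sum_jU_j\,n_j\cdot\partial_p$. Every polynomial in $p$ is uniquely a sum of powers of $K$ times $K$-harmonic polynomials. The quadrics $K=\text{const}$ are irreducible, with Zariski dense real points. A harmonic polynomial that vanishes on one of them is therefore zero.

*Step 1: the coefficients are exponential polynomials.* Replacing $K$ by $U(q)$, we may assume $I=\sum_kh_k(q,p)$, with $h_k$ harmonic and homogeneous of degree $k$ in $p$. Make the same replacement in $DI$. The part of degree $k+1$ gives
$$
\mathcal Ch_k=\text{terms linear in }h_{k+2}\text{ and }\partial_qh_{k+2},\text{ multiplied by the }U_j .
$$
Here $\mathcal Ch$ is the harmonic part of $p\cdot\partial_qh$, so $\mathcal C$ is the conformal Killing operator. On flat three-dimensional space of any signature, its kernel is finite dimensional in each degree [9].

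Since $\mathcal C$ commutes with $\partial_q$, downward induction on $k$ shows that the $q$-derivatives of each $h_k$ span a finite-dimensional space. Thus
$$
I=\sum_\lambda e^{\lambda\cdot q}I_\lambda(q,p)
$$
is a finite sum over $\lambda\in\mathbb C^3$, with $I_\lambda$ polynomial in $(q,p)$ and harmonic in $p$.

*Step 2: $I_0$ determines $I$.* The coefficient of $e^{\lambda\cdot q}$ in the reduced equation $DI=0$ is
$$
\big[(\lambda\cdot p+p\cdot\partial_q)I_\lambda\big]_{\rm harmonic}+\sum_j\big(\text{terms linear in }c_jI_{\lambda-u_j}\big)=0. \tag{6}
$$
Suppose $I_\lambda\neq0$ while every $I_{\lambda-u_j}$ vanishes. The part of (6) of highest degree in $q$ says that $\lambda\cdot p$ times a nonzero harmonic polynomial vanishes on the cone $K=0$. The cone is irreducible and lies in no plane, so $\lambda=0$.

Start from any exponent that occurs, and subtract $u_j$'s for as long as the result still occurs. This stops because every $u_j$ has positive $y$-component, and we have just seen that it stops at $0$. Hence all exponents are non-negative integer combinations of the $u_j$, and $I_0=0$ implies $I=0$.

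*Step 3: $I_0$ is reflection invariant.* Fix $j\in\{m,r,v\}$ and put $u=u_j$, $n=n_j/A_{jj}$. The covectors $u_m,u_r,u_v$ are independent and $u_\Lambda=2u_m$. So the equations (6) with $\lambda\in\mathbb Nu$ form a closed set. They say that $\tilde I=\sum_{l\ge0}e^{l\,u\cdot q}I_{lu}$ is conserved in the model that keeps only the exponentials parallel to $u$. This is an algebraic identity, so it also holds for complex solutions.

Write $q=\xi n+q_\perp$ and $p=Pn+p_\perp$, with $u\cdot q_\perp=u\cdot p_\perp=0$, and put $Z=e^\xi$. In the truncated model $p_\perp$ is constant and $q_\perp=q_{\perp0}+\sigma p_\perp$. The constraint becomes
$$
P^2=P_0^2+\gamma_1Z+\gamma_2Z^2,\qquad P_0^2=-2A_{jj}K(p_\perp),\quad\gamma_1\ne0 .
$$
For generic $p_\perp$ this is a smooth connected conic, on which $d\xi=dZ/Z$ and $d\sigma=dZ/(ZP)$. Continuation around the points $(Z,P)=(0,\pm P_0)$ shifts $(\xi,\sigma)$ by $2\pi i(1,\pm1/P_0)$.

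Now $\tilde I$ is a polynomial in $\xi,\sigma,Z,P$ that keeps its value under continuation. The two shifts are linearly independent over $\mathbb C$, so they generate a Zariski dense lattice in $\mathbb C^2$. Therefore $\tilde I$ has the same value for all $(\xi,\sigma)\in\mathbb C^2$ and all $(Z,P)$ on the conic.

Set $Z=0$. For generic null $p$, and by continuity for all null $p$, we find that $I_0(q,p)$ is unchanged by translating $q$ along $n$ or $p$. It is also unchanged by the reflection
$$
p\mapsto R_jp=p-2(u_j\cdot p)\,n_j/A_{jj}.
$$
Since $n_m,n_v$ and a generic null $p$ span $\mathbb C^3$, $I_0$ is independent of $q$. Being harmonic, it satisfies $I_0\circ R_j=I_0$ identically.

*Step 4: the reflections leave only $\Sigma$.* The vectors $n_m,n_v$ span the plane $\Sigma=0$, on which $K$ is positive definite. The product $R_mR_v$ rotates this plane by $2\theta$, where
$$
\cos^2\theta=\frac{A_{mv}^2}{A_{mm}A_{vv}}=\frac2{117}.
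$$
Since $2\cos2\theta=-226/117$ is not an algebraic integer, the rotation has infinite order. So $I_0$ is invariant under all rotations of the plane, and it is a polynomial in $\Sigma$ and $K$. On the cone, $I_0=f(\Sigma)$ for some polynomial $f$.

If $\rho_{r0}=0$, then $I-f(\Sigma)$ is conserved and its reduced form has no $\lambda=0$ term. It vanishes by Step 2.

If $\rho_{r0}>0$, invariance under $R_r$ gives $f(\Sigma)=f(\Sigma-4u_r\cdot p)$ on the cone. The linear forms $\Sigma$ and $u_r\cdot p$ are independent, so they are local coordinates at generic points of the cone. Hence $f$ is constant, and Step 2 gives $I=f$. ∎

## 5 General cosmological solution of MOG

### 5.1 Arbitrary initial data

Take any $q(0)$ and $p=q'(0)=(p_x,p_y,p_\psi)$ satisfying the constraint. Put $C_j=U_j(0)$ and $p_j=u_j\cdot p$. Let $(\sigma_-,\sigma_+)$ be the maximal interval of existence of the solution; it corresponds to the maximal interval of cosmic time. Starting from $E_{j,0}=1$, define
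$$
\begin{aligned}
f_{j,N+1}(\sigma)&=C_j\int_0^\sigma(\sigma-s)\,e^{p_js}E_{j,N}(s)\,ds,\\
E_{j,N}&=\frac1N\sum_{l=1}^N l\sum_kA_{jk}\,f_{k,l}\,E_{j,N-l}.
\end{aligned} \tag{7}
$$
For example, $f_{j,1}=C_j(e^{p_j\sigma}-1-p_j\sigma)/p_j^2$, which is read as $C_j\sigma^2/2$ if $p_j=0$. By induction, each $f_{j,N}$ is a finite sum of terms $\sigma^ke^{c\sigma}$ and is homogeneous of degree $N$ in the $C_j$. The $E_{j,N}$ are the Adomian polynomials [10] of the exponential. The issue is where the expansion converges.

**Theorem 2.** *Every solution of (1)–(3) is given on all of $(\sigma_-,\sigma_+)$ by (1) and*
$$
\begin{aligned}
a&=a(0)\exp\big(p_x\sigma+\tfrac3{10}F_m+\tfrac13F_r+\tfrac25F_v+\tfrac35F_\Lambda\big),\\
G&=G(0)\exp\big(-p_y\sigma-\tfrac25F_m+\tfrac45F_v-\tfrac45F_\Lambda\big),\\
\mu&=\mu(0)\exp\big(p_\psi\sigma-4F_v\big),\\
t&=t(0)+\frac{F_m'}{8\pi\rho_{m0}},\qquad\qquad F_j=\sum_{N\ge1}f_{j,N}.
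\end{aligned} \tag{8}
$$
*All $f_{j,N}$ are non-negative. The series $F_j$ converge at a geometric rate on compact subintervals, and $F_m'$ may be computed term by term. At every real $\sigma$ outside $(\sigma_-,\sigma_+)$, the series for $\ln a$ diverges.*

*Proof.* For the actual solution, define $F_j=\int_0^\sigma(\sigma-s)U_j\,ds$. Then $q=q(0)+p\sigma+\sum_jn_jF_j$ and $dt/d\sigma=U_m/c_m$. These are the formulas (8), so it remains to identify $F_j$ with the series.

The functions $F_j$ satisfy $F=TF$, where
$$
(TF)_j=C_j\int_0^\sigma(\sigma-s)\exp\Big(p_js+\sum_kA_{jk}F_k(s)\Big)ds .
$$
The measure $(\sigma-s)\,ds$ on the oriented interval is positive for either sign of $\sigma$, and $A_{jk}\ge0$. Hence $F\ge0$, all the functions in (7) are non-negative, and $T$ preserves inequalities.

The second line of (7) says that $E_{j,N}$ is the coefficient of $\lambda^N$ in $\exp\big(\sum_l\lambda^l(Af_l)_j\big)$. Let $S^N=\sum_{l\le N}f_l$, with $S^0=0$. All terms being non-negative,
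$$
\sum_{l\le N}E_{j,l}\le\exp\,(AS^N)_j,\qquad\text{so}\qquad S^{N+1}\le TS^N .
$$
Induction gives $S^N\le F$ on the whole interval $(\sigma_-,\sigma_+)$. Thus $S^N$ increases to a locally bounded function $S$.

By monotone convergence, $\sum_lE_{j,l}=\exp\,(AS)_j$ and $S=TS$. So $S$ is twice differentiable and solves the same initial value problem as $F$. Therefore $S=F$. Monotone convergence also justifies the termwise derivative.

The argument has not used the constraint. Replace every $C_j$ by $\lambda C_j$, which multiplies $f_N$ by $\lambda^N$. On a given compact subinterval, the modified initial value problem still has a solution $F^\lambda$ for some $\lambda>1$. Then $\sum_N\lambda^Nf_N=F^\lambda$, and so
$$
0\le F-S^N\le\lambda^{-N-1}F^\lambda .
$$

Finally, suppose the series for $\ln a$ converges at some $\sigma_1\ge\sigma_+$. Since $n_j^x>0$, all the series $F_j$ converge there. Their terms increase with $|\sigma|$, so $q$ is bounded on $[0,\sigma_+)$. By (4), $q'$ is bounded too, and the solution extends past $\sigma_+$. This is a contradiction. The same argument applies at $\sigma_-$. ∎

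### 5.2 Solutions starting from a vacuum-like big bang

For these solutions the terms can be written without any integration. Let $K(p)=0$ and let all $p_j=u_j\cdot p$ be positive. Choose any $q_0$, and put $w_j=c_je^{u_j\cdot(q_0+p\sigma)}$.

Use (7) with $C_j=c_je^{u_j\cdot q_0}$ and lower limit $-\infty$. Each integration then divides an exponential $e^{Ps}$ by $P^2$. Expanding $\exp(AF)$ attaches a forest to a root, as in Butcher's series [11]. The result is
$$
F_j=\sum_{N\ge1}\frac1{N!}\sum_{\mathcal T}\ \prod_{\text{vertices }i}\frac{w_{j_i}}{P_i^2}\ \prod_{\text{edges }ii'}A_{j_ij_{i'}}
=\frac{w_j}{p_j^2}+\sum_k\frac{A_{jk}w_jw_k}{p_k^2(p_j+p_k)^2}+\cdots . \tag{9}
$$
Here $\mathcal T$ runs over rooted trees on $\{1,\dots,N\}$ whose vertices carry colours $j_i\in\{m,r,v,\Lambda\}$, the root having colour $j$. The number $P_i$ is the sum of $p_{j_{i'}}$ over $i$ and all its descendants $i'$.

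**Corollary.** *With $F_j$ given by (9), $q=q_0+p\sigma+\sum_jn_jF_j$ solves (4), and the series converges on the entire maximal interval $(-\infty,\sigma_+)$. Every solution with $q'\to p$ as $\sigma\to-\infty$ has this form.*

*Proof.* Let $T$ now have lower limit $-\infty$, and put $\bar F_j=2w_j/p_j^2$. For sufficiently negative $\sigma$ we have $\exp\,(A\bar F)_j\le2$, and hence $T\bar F\le\bar F$. As above, $S^N\le\bar F$ there, and the series converges to a solution of the evolution equations. The constant $K-U$ equals its limit $K(p)=0$.

Now take any maximal solution with $q'\to p$, such as the continuation of the one just constructed. Its $U_j$ decay exponentially in the past, so $F_j=\int_{-\infty}^\sigma(\sigma-s)U_j\,ds$ is finite. The function $q-\sum_jn_jF_j$ is linear, which defines $q_0$, and $F=TF$. As before, the series converges on $(-\infty,\sigma_+)$ to some $S=TS\le F$.

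Let $\delta$ be the supremum of the $F_j-S_j$ over $\sigma\le\sigma_1$. The integral equations give $\delta\le\|A\|_\infty\max_jF_j(\sigma_1)\,\delta$. Thus $\delta=0$ for sufficiently negative $\sigma_1$, and $S=F$ everywhere by uniqueness. ∎

With radiation present, the expanding choices of $p$ are
$$
p=p_x\Big(1,\,-z,\,-\sqrt{12z-12-z^2/2}\Big),\qquad p_x>0,\quad 8-4\sqrt3<z<2 .
$$
The leading term $q_0+p\sigma$ is a vacuum solution of [2], and (9) continues it through all later epochs. Up to a shift of $\sigma$, the family has four parameters, as many as the general solution. Fuchsian methods [12] construct solutions of this kind near the singularity, whereas (9) holds globally.

As a check, a single exponential gives Liouville's solution $F=-(2/A)\ln(1-Aw/2p^2)$. Its expansion begins $w/p^2+Aw^2/4p^4$, in agreement with (9).

### 5.3 Other Noether potentials

Section 5 used only $c_j\ge0$, $A_{jk}\ge0$ and $n_j^x>0$. Consider the potentials $V_\phi=V_0\mu^\alpha\phi_0^\beta$ singled out in [2], with $V_0,\phi_0>0$ and $\beta\ge2$.

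Equation (1) is replaced by $\omega_0\,\partial V_\phi/\partial\phi_0=16\pi\kappa\rho_m$. Eliminating $\phi_0$ gives $\varepsilon_v=\frac12G\omega_0(\beta-1)V_\phi>0$. With $\ell=3(\beta-2)/(\beta-1)\in[0,3)$, we find
$$
u_v=\Big(\ell,\,1,\,-\frac{\alpha}{\beta-1}\Big),\qquad n_v=\Big(\frac{12-\ell}{30},\,\frac{2\ell-4}5,\,-\frac{2\alpha}{\beta-1}\Big),
$$
$$
A_{mv}=\frac{3\ell+4}{10},\qquad A_{rv}=\frac\ell3,\qquad A_{vv}=\frac{24\ell-24-\ell^2}{30}+\frac{2\alpha^2}{(\beta-1)^2}.
$$
Theorem 2 and its corollary therefore hold, with the new $n_v$ in (8), whenever $A_{vv}\ge0$. This includes every $\alpha$ when $\beta\ge3$. It also includes $\alpha^2\ge2/5$ when $\beta=2$, and hence both monomial quadratic models of [2].

Negative spatial curvature is covered as well. It adds the term $3a^4/G^2$ to $U$, and the covector of this term is $2u_r$.

## 6 End states

We return to the flat model with the original potential. Write
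$$
\nu=q'/x'=(1,-z,\zeta),\qquad z=\frac{\dot G}{GH},\qquad \zeta=\frac{\dot\mu}{\mu H}.
$$
Any $q$, together with any $(z,\zeta)$ for which $K(\nu)>0$, defines expanding initial data, since the constraint then fixes $x'>0$. We also have
$$
\dot H/H^2=x''/x'^2-3+z. \tag{10}
$$

Let $d=\Lambda$ if $\Lambda>0$, and $d=m$ if $\Lambda=0$. Put $W=\ln(\varepsilon_v/\varepsilon_d)$. Equation (5) gives
$$
W''=b\,U_d\,\big(e^W-e^{W_*}-\eta\big), \tag{11}
$$
where
$$
(b,\,e^{W_*},\,\eta)=\begin{cases}\Big(\dfrac{32}5,\ \dfrac{11}{16},\ \dfrac{11\varepsilon_m+10\varepsilon_r}{32\Lambda}\Big),&\Lambda>0,\\[3mm] \Big(\dfrac{34}5,\ \dfrac9{68},\ \dfrac{5\varepsilon_r}{34\varepsilon_m}\Big),&\Lambda=0.\end{cases}
$$

**Theorem 3.** *If $H>0$ at some time, then $H>0$ at all later times and $a\to\infty$. The solution is of exactly one of the following four types, where $t_+$ is its final time.*

| Type | $\lim z$ | $\lim\zeta$ | Final behaviour |
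|---|---|---|---|
| 1, kinetic rip | $z_*\in[3,\,12+2\sqrt{30}]$ | $\pm\sqrt{12z_*-12-z_*^2/2}$ | $t_+<\infty$, $H\to\infty$ |
| 2, vector rip | $2$ | $-10$ | $t_+<\infty$, $(t_+-t)H\to1/8$ |
| 3, $\Lambda=0$ | $-4/3$ | $0$ | $t_+=\infty$, $tH\to6/13$ |
| 3, $\Lambda>0$ | $-4/3$ | $0$ | $t_+=\infty$, $H^2\to9\Lambda/65$ |
| 4, $\Lambda=0$ | $-5/6$ | $-3/2$ | $t_+=\infty$, $tH\to12/23$ |
| 4, $\Lambda>0$ | $-2/7$ | $-22/7$ | $t_+=\infty$, $H^2\to49\Lambda/184$ |

*The solution is of type 2 if and only if at some time*
$$
H>0,\quad z\le3,\quad \dot W\ge0,\quad e^W>e^{W_*}+\eta . \tag{12}
$$
*It is of type 3 if and only if at some time*
$$
H>0,\quad z\le3,\quad \dot W\le0,\quad W<W_* . \tag{13}
$$
*The data of type 1 have non-empty interior, and those of types 2 and 3 form non-empty open sets. The data of type 4 form a non-empty immersed hypersurface, which separates types 2 and 3 within the region $z<3$.*

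The limits in the table occur among the fixed points of [3]. What is new is that every expanding solution converges, that no other limit is possible, and that the basins are characterized.

*Proof.* Since $x''\ge\frac3{10}U$, $x'$ increases and $H$ stays positive.

*The case $\sigma_+=\infty$.* By (5), $(\ln U_j)''\ge A_{jj}U_j$ with $A_{jj}>0$. If $(\ln U_j)'\ge0$ at any time, integrating this inequality forces blow-up at finite $\sigma$. So all $(\ln U_j)'$ stay negative, which implies $\int^\infty U\,d\sigma<\infty$ and $U\to0$.

Consequently $q'$ tends to a null vector $p$ with $p_x>0$ and $u_m\cdot p\le0$. This gives the limits in the first row and $a\to\infty$. Moreover, $t_+-t=\int_\sigma^\infty U_m\,d\sigma/c_m$ is finite and $H=c_mx'/U_m\to\infty$.

*The case $\sigma_+<\infty$.* We must have
$$
\int^{\sigma_+}(\sigma_+-s)\,U\,ds=\infty. \tag{14}
$$
Otherwise $q$ would be bounded and the solution would extend. Since $x''\ge\frac3{10}U$ and $(\ln U_m)''\ge\frac25U$, it follows that $x$, $x'$ and $U_m$ tend to infinity. Hence $U_r/U_m\to0$, and $U_m/U_\Lambda\to0$ if $\Lambda>0$. In both cases $\eta\to0$ and $U=U_d\,(1+e^W+o(1))$.

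Fix $\epsilon>0$. By (11) there is a $c>0$ such that, at late times, $W''\ge cU$ wherever $W\ge W_*+\epsilon$. Suppose that $\limsup W>W_*+\epsilon$. Then $W$ either stays above $W_*+\epsilon$ at late times, or is above it with $W'\ge0$ at some late time. In the latter case convexity keeps it above. Either way, (14) gives $W\to\infty$.

The same argument applies below $W_*-\epsilon$. Since $\epsilon$ is arbitrary, $W$ tends to $+\infty$, $-\infty$ or $W_*$. We call these types 2, 3 and 4.

In each case the fractions $U_j/U$ have limits $\theta_j$. As $x'\to\infty$, l'Hôpital's rule and the constraint give
$$
\nu\to\nu_*=\frac{\sum_j\theta_jn_j}{\sum_j\theta_jn_j^x},\qquad \frac U{x'^2}\to K(\nu_*),\qquad \frac{x''}{x'^2}\to K(\nu_*)\sum_j\theta_jn_j^x .
$$
For types 2 and 3, $\nu_*$ is proportional to $n_v$ and $n_m$, and $K(\nu_*)=45/2$ and $65/9$. For type 4 with $\Lambda=0$, it is proportional to $68n_m+9n_v$, and $K(\nu_*)=1771/288$. For type 4 with $\Lambda>0$, it is proportional to $16n_\Lambda+11n_v$, and $K(\nu_*)=621/98$.

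By (10), $d(1/H)/dt\to-8$ for type 2. For types 3 and 4 with $\Lambda=0$, the limits are $13/6$ and $23/12$. For $\Lambda>0$ we use $\Lambda/H^2=U_\Lambda/x'^2\to\theta_\Lambda K(\nu_*)$. Together with $\int H\,dt=\infty$, these limits give the last column of the table.

*The criteria.* The condition $z\le3$ means $(\ln U_m)'\ge0$. It persists, forces $\sigma_+<\infty$, and makes $\eta$ non-increasing. Under (12), Eq. (11) keeps $W$ convex and increasing, so $W\to\infty$. Under (13), $W$ stays concave and decreasing, so $W\to-\infty$.

Conversely, $W'/x'\to(u_v-u_d)\cdot\nu_*$, which is positive for type 2 and negative for type 3. So (12) or (13) holds strictly at late times. This also shows that both sets of data are open. They are non-empty: take $\nu=\nu_*$ with $\mu$ very small or very large, respectively.

The region $\{z<3,\ K(\nu)>0\}$ is a half-plane with a cap of an ellipse removed. The corresponding set of data is therefore connected, and it contains no solution of type 1. Every path in it from type 2 to type 3 must meet type 4.

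*Type 1 has interior.* Suppose that all $p_j<0$ and
$$
4\sum_kA_{jk}C_k/|p_k|<|p_j|\quad\text{for all }j .
$$
As long as $(\ln U_k)'\le p_k/2$ for all $k$, we have $\int U_k\,d\sigma\le2C_k/|p_k|$. Equation (5) then gives $(\ln U_j)'<p_j/2$. The inequalities therefore never fail, and $\sigma_+=\infty$. These open conditions hold when $\nu$ is close to a null direction with $z>3$ and $\zeta>0$, because $C_k\le K(\nu)x'^2$.

*Type 4 is a hypersurface.* Let $\varrho$ denote the ratios $U_j/U_d$ with $j\ne d,v$. With $x$ as time, the variables $(z,\zeta,W,\varrho)$ obey a smooth autonomous system. They are the image of the initial data under a submersion. Type 4 means convergence to one equilibrium, at which $\varrho=0$.

The eigenvalues transverse to the invariant subspace $\varrho=0$ are $(u_j-u_d)\cdot\nu_*<0$. On that subspace, use the coordinates $\delta=W-W_*$, $\delta_x$ and $\hat\Sigma=\Sigma/x'$. With $h=x''/x'^2>0$, they satisfy
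$$
\delta_{xx}+h\,\delta_x=b\,e^{W_*}\frac{U_d}{x'^2}\,(e^\delta-1),\qquad \hat\Sigma_x=-h\hat\Sigma .
$$
The linearization has one positive and two negative eigenvalues. The equilibrium is thus hyperbolic with one unstable direction, and the stable manifold theorem completes the proof. ∎

The past follows in the same way. If $H$ vanishes at an earlier time, the universe bounces, and its contracting phase is the time reverse of one of the four types. Otherwise $0<x'\le x'(0)$ in the past, so $\int U\,d\sigma$ converges there. The age is then finite, and $q'$ tends to a null vector (possibly zero) with all $p_j\ge0$. When these inequalities are strict, the solution is (9).

## 7 Conclusion

Equations (7) and (8) give every flat Friedmann solution of the MOG model of [2,3] over its entire lifetime, including radiation, $\Lambda$ and a nonzero Noether charge. The solution is a series and not a finite closed form. Theorem 1 shows that no further Noether charge polynomial in the velocities is available to produce one.

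Theorem 3 has three consequences:

- For $\Lambda=0$, every eternally expanding solution eventually decelerates, with deceleration parameter tending to $7/6$ or $11/12$.
- For $\Lambda>0$, de Sitter expansion is not a global attractor, since open sets of data end in a rip.
- The solution $a\propto t^{12/23}$ of [2] belongs to type 4, which has measure zero.

Theorems 2 and 3 rely on the sign of the matrix (5). The kinetic coefficients of the standard version studied in [4] give $A_{mv}=-1/(16\pi-3)<0$, so these two theorems do not cover that version.

## References

1. J. W. Moffat, JCAP 03 (2006) 004.
2. M. Roshan, Eur. Phys. J. C 75 (2015) 405, arXiv:1508.04243.
3. S. Jamali, M. Roshan, *The phase space analysis of modified gravity (MOG)*, arXiv:1608.06251.
4. S. Jamali, M. Roshan, L. Amendola, JCAP 01 (2018) 048, arXiv:1707.02841.
5. Z. Davari, S. Rahvar, *MOG cosmology without dark matter and the cosmological constant*, arXiv:2108.00266.
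6. V. R. Gavrilov, V. D. Ivashchuk, V. N. Melnikov, J. Math. Phys. 36 (1995) 5829; see also arXiv:gr-qc/9407019.
7. V. V. Kozlov, D. V. Treshchev, Math. USSR Izv. 34 (1990) 555.
8. S. L. Ziglin, Funct. Anal. Appl. 16 (1982) 181; 25 (1991) 235.
9. M. Eastwood, Ann. Math. 161 (2005) 1645, arXiv:hep-th/0206233.
10. G. Adomian, *Solving Frontier Problems of Physics: The Decomposition Method* (Kluwer, 1994).
11. J. C. Butcher, J. Austral. Math. Soc. 3 (1963) 185.
12. T. Damour, M. Henneaux, A. D. Rendall, M. Weaver, Ann. Henri Poincaré 3 (2002) 1049, arXiv:gr-qc/0202069.
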